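\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Err}{Err}

\title{A Short Convergence Proof for Policy Optimization in\\
Regularized Graphon Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Zhang, Tan, Wang and Yang
(JMLR, 2024) that GMFG-PPO, run for $T$ iterations with an estimation oracle, finds the
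Nash equilibrium of a regularized graphon mean-field game at the rate
$\tilde O(T^{-1/3})$. We follow the oscillation of the log-ratio between the current
policy and the current best response, in expectation under the worst policy. A policy
update contracts a weighted sum of these quantities, and an update of the population
changes that sum only slightly. The argument needs no additional assumption, works for
every constant policy stepsize, and improves the dependence on the oracle error. When the
action-value estimates are bounded, the same two inequalities show that the last iterate
converges linearly, up to the oracle and mixing errors.
\end{abstract}

\section{Introduction}
A Graphon Mean-Field Game (GMFG) describes a continuum of agents whose pairwise influence
is weighted by a graphon \citep{parise2019,cui2022}. Once the state distributions of the
population are fixed, each agent faces a Markov Decision Process (MDP). At a Nash
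Equilibrium (NE), optimal behavior in these MDPs reproduces the distributions that define
them. Solving the MDPs afresh after every change of the population is expensive, so
single-loop methods take just one policy step between population updates \citep{xie2021}.

\citet{zhang2024} introduced such a method, GMFG-PPO, for entropy-regularized GMFGs. Their
main optimization theorem gives the rate $\tilO T^{-1/3}$ under Lipschitz, contraction and
concentrability conditions, with an oracle standing in for the unknown model. Its proof
draws on nine auxiliary propositions and seven lemmas.\footnote{We refer throughout to the
October 2023 arXiv version, where the theorem is stated in Section~4.2 and proved in
Appendices~C and~O. The statistical results of that paper, which concern the construction
of the oracle, are not reproved here.}

Two features make the theorem harder than its single-agent counterpart. First, the MDP
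moves while the policy is being optimized. Second, the oracle is accurate only \emph{in
expectation} over the states that a policy can reach, so an argument in the supremum norm
is unavailable. We deal with both by measuring the policy error in the same way as the
oracle error, namely by its largest expectation over all policies. This functional absorbs
the maximum over actions in a Bellman backup, and it depends on the MDP only through the
transition kernels.

\paragraph{Main Contributions}
Table~\ref{tab:summary} compares our two results with the original theorem.
\begin{itemize}
\item We prove the convergence theorem for GMFG-PPO from the Bellman equations and three
elementary lemmas, all proved here (Theorem~\ref{thm:main}). The policy stepsize is
arbitrary, and the flow estimation error $\eps_\mu$ enters linearly instead of through its
square root.
\item We show that, with bounded action-value estimates and a small constant population
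stepsize, the last iterate converges linearly (Theorem~\ref{thm:linear}). This reuses the
first proof with a different choice of starting distributions.
\end{itemize}

\begin{table}[t]
\centering
\caption{Guarantees for GMFG-PPO. The parameters $\alpha$, $\beta$ and $\eta$ are the
population stepsize, the mixing weight and the policy stepsize.}
\label{tab:summary}
\smallskip\small
\begin{tabular}{|l|l|l|}
\hline
Result & Parameters & Order of the error\\ \hline
\citet{zhang2024} & $\alpha\asymp T^{-2/3}$, $\beta\asymp T^{-1}$, a specific $\eta$ &
$T^{-1/3}\sqrt{\log T}+\eps_\mu+\sqrt{\eps_Q+\eps_\mu}$\\ \hline
Theorem~\ref{thm:main} & $\alpha\asymp T^{-2/3}$, $\beta\asymp T^{-1}$, any $\eta$ &
$T^{-1/3}\sqrt{\log T}+\eps_\mu+\sqrt{\eps_Q}$\\ \hline
Theorem~\ref{thm:linear} (bounded $\hat Q$) & small constant $\alpha$, any $\eta$ &
$e^{-cT}+\beta+\eps_\mu+\sqrt{\eps_Q}$ (last iterate)\\ \hline
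\end{tabular}
\end{table}

\paragraph{Paper Outline}
Section~\ref{sec:related} reviews earlier work and credits the ideas we borrow.
Section~\ref{sec:prelim} defines the game. Section~\ref{sec:main} states the algorithm and
the main theorem, Section~\ref{sec:linear} states the linear rate, and
Section~\ref{sec:conclusion} concludes. The appendices contain the complete proofs.

\section{Related Work}\label{sec:related}
Contraction of the best-response iteration underlies many learning algorithms for
mean-field games \citep{guo2019,cui2021,anahtarci2023}. \citet{xie2021} analyzed a
single-loop method under this condition and obtained the rate $\tilde O(T^{-1/5})$.
\citet{zhang2024} treated graphon games and reached $\tilde O(T^{-1/3})$ by adapting the
mirror descent analysis of \citet{lan2023}. We know of no other proof of their theorem. The
last step of our proof, the recursion for the population, is taken from \citet{xie2021} and
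\citet{zhang2024}. What we replace is the analysis of the policy, where nearly all of the
work lies. Last-iterate results are known in other settings: \citet{yardim2023} show that a
mirror ascent operator contracts in sufficiently regularized stationary games, and
\citet{dong2024} and \citet{isobe2024} work under monotonicity.

The closest single-agent work is that of \citet{cen2022}. They exploit the linearity of the
entropy-regularized update in the log-policy, for a fixed discounted MDP with evaluation
errors bounded in the supremum norm. We borrow this idea. Finite-horizon results in the
same spirit were obtained for zero-sum Markov games by \citet{cen2023}. The oscillation of
a log-ratio is Hilbert's projective metric \citep{birkhoff1957}, and the same seminorm is
applied to soft action-value functions in average-reward mean-field games by
\citet{akbas2026}. Identity~\eqref{eq:gap} below is the standard soft suboptimality formula
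\citep[see][]{mei2020}, and our perturbation bounds are forms of the simulation lemma
\citep{kearns2002}. Restarting trajectories from the evaluation measure, as we do for
Theorem~\ref{thm:linear}, goes back to the error analysis of approximate policy iteration
\citep{munos2003}. Our contribution is a potential that combines these ingredients so as to
tolerate both a moving MDP and errors controlled only in expectation.

\paragraph{Notations}
We write $[H]=\{1,\dots,H\}$. For a vector $v$ indexed by actions,
$\osc v=\max_a v(a)-\min_a v(a)$. This is a seminorm that vanishes on constants and
satisfies $\osc v\le2\|v\|_\infty$. Logarithms, powers and ratios of vectors are taken
coordinatewise. For a signed measure, $\|\cdot\|_1$ is the total variation norm, and
$\TV(m,m')=\frac12\|m-m'\|_1$ for probability measures. All functions, policies and flows
are measurable.

\section{Preliminaries}\label{sec:prelim}
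The agents are the points $x\in[0,1]$. They share a compact Euclidean state space $\cS$, a
finite action set $\cA$, a horizon $H$ and an initial law $\mu_{\rm in}$. A \emph{flow}
$\nu=(\nu_h^x)$ assigns a probability measure on $\cS$ to each agent and each stage
$h\in[H]$, with $\nu_1^x=\mu_{\rm in}$. Given graphons $W_h:[0,1]^2\to[0,1]$, agent $x$
feels the flow through the aggregate
\[
z_h^x(\nu)=\int_0^1W_h(x,y)\,\nu_h^y\,dy .
\]
The flow thus induces an MDP for agent $x$, with rewards and transition kernels
\[
r_h^\nu(s,a)=r_h\big(s,a,z_h^x(\nu)\big),\qquad
P_h^\nu(\cdot\,|\,s,a)=P_h\big(\cdot\,|\,s,a,z_h^x(\nu)\big).
\]
We omit $x$ whenever one agent is under discussion. We take $|r_h|\le1$, the normalization
used in the proof of \citet{zhang2024}; another bound would only change constants. We write
$\E^{\sigma,\nu}$ for expectation when $s_1\sim\mu_{\rm in}$ and the Markov policy $\sigma$
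is followed in this MDP, and $P_h^\nu f(s,a)=\int f\,dP_h^\nu(\cdot\,|\,s,a)$.

Fix a regularization parameter $\lambda>0$. The value functions of a policy $\pi$ and the
optimal value functions are defined backward from $V_{H+1}^{\pi,\nu}=V_{H+1}^\nu=0$ by
\begin{align*}
Q_h^{\pi,\nu}&=r_h^\nu+P_h^\nu V_{h+1}^{\pi,\nu},&
V_h^{\pi,\nu}&=\big\langle\pi_h,\,Q_h^{\pi,\nu}-\lambda\log\pi_h\big\rangle,\\
Q_h^{\nu}&=r_h^\nu+P_h^\nu V_{h+1}^{\nu},&
V_h^{\nu}&=\lambda\log\textstyle\sum_a\exp\big(Q_h^\nu(\cdot,a)/\lambda\big).
\end{align*}
Here inner products are over actions, at each fixed state. By induction, all four functions
are bounded in absolute value by $B=H(1+\lambda\log|\cA|)$. The \emph{best response}
$p^\nu$ is given by
\begin{equation}\label{eq:softmax}
\lambda\log p_h^\nu=Q_h^\nu-V_h^\nu,\qquad\text{so that}\qquad
\osc\log p_h^\nu\le 2B/\lambda .
\end{equation}
In particular $V_h^\nu=\langle\pi_h,Q_h^\nu-\lambda\log p_h^\nu\rangle$ for every $\pi$.
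Subtracting the definition of $V_h^{\pi,\nu}$ shows that the gap
$g_h=V_h^\nu-V_h^{\pi,\nu}$ satisfies
\begin{equation}\label{eq:gap}
Q_h^\nu-Q_h^{\pi,\nu}=P_h^\nu g_{h+1},\qquad
g_h=\lambda\KL(\pi_h\|p_h^\nu)+\big\langle\pi_h,P_h^\nu g_{h+1}\big\rangle .
\end{equation}
Hence $g_h\ge0$ and $p^\nu$ is optimal. Moreover, any policy that maximizes
$\E_{\mu_{\rm in}}V_1^{\pi,\nu}$ agrees with $p^\nu$ almost surely along its own trajectory.

Let $\Gamma_1(\nu)$ be the profile of the best responses of all agents. For a policy
profile $\pi=(\pi^x)$, let $\Gamma_2(\pi)$ be the flow that it generates. This is the flow
$\nu$, constructed forward in $h$, for which $\nu_h^x$ is the law of $s_h$ under $\pi^x$ in
the MDP induced by $\nu$.

\begin{definition}
A pair $(\pi^*,\mu^*)$ is an NE of the regularized GMFG if $\mu^*=\Gamma_2(\pi^*)$ and each
$\pi^{*,x}$ is optimal in the MDP that $\mu^*$ induces for agent $x$.
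\end{definition}

\section{Learning Algorithm for GMFG}\label{sec:main}
\subsection{The GMFG-PPO Algorithm}
Algorithm~\ref{alg:ppo} is the method of \citet{zhang2024}, written with
\[
\rho=\frac{\lambda\eta}{1+\lambda\eta}\in(0,1),
\]
where $\eta>0$ is the policy stepsize. Each iteration queries the oracle, moves the flow by
a fraction $\alpha$, takes one mirror descent step, and mixes the result with the uniform
distribution. Lines~5 and~6 are applied at every agent, stage and state.

\begin{algorithm}[t]
\caption{GMFG-PPO}\label{alg:ppo}
\begin{algorithmic}[1]
\STATE Let $\pi^{(1)}$ be the uniform policy and $\nu^{(1)}=\hat\Gamma_2(\pi^{(1)})$.
\FOR{$t=1,\dots,T$}
\STATE Obtain $\hat\mu^{(t)}=\hat\Gamma_2(\pi^{(t)})$ and
$\hat Q_h^{(t)}=\hat Q_h^{\pi^{(t)},\nu^{(t)}}$ from the oracle.
\STATE $\nu^{(t+1)}=(1-\alpha)\nu^{(t)}+\alpha\hat\mu^{(t)}$.
\STATE $\hat\pi_h^{(t+1)}\propto\big(\pi_h^{(t)}\big)^{1-\rho}
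\exp\big(\rho\,\hat Q_h^{(t)}/\lambda\big)$.
\STATE $\pi_h^{(t+1)}=(1-\beta)\hat\pi_h^{(t+1)}+\beta/|\cA|$.
\ENDFOR
\STATE Return $\bar\pi=\frac1T\sum_{t=1}^T\pi^{(t)}$ and
$\bar\nu=\frac1T\sum_{t=1}^T\nu^{(t)}$.
\end{algorithmic}
\end{algorithm}

\subsection{Convergence Analysis of GMFG-PPO}
As in the original theorem, we suppose that an NE $(\pi^*,\mu^*)$ exists. Policies and
flows are compared by
\[
D(\pi,\pi')=\int_0^1\sum_{h=1}^H\E_{s\sim\mu_h^{*,x}}
\big\|\pi_h^x(\cdot|s)-\pi_h'^{\,x}(\cdot|s)\big\|_1\,dx,\qquad
d(\nu,\nu')=\int_0^1\sum_{h=1}^H\|\nu_h^x-\nu_h'^{\,x}\|_1\,dx .
\]
Both are convex and satisfy the triangle inequality, and $d\le2H$. The remark
after~\eqref{eq:gap} gives $D(\pi^*,\Gamma_1(\mu^*))=0$. The error to be bounded is
\[
\Err(\pi,\nu)=D(\pi,\pi^*)+d(\nu,\mu^*).
\]
The following four assumptions are those of \citet{zhang2024}. The first says that the
model varies continuously with the aggregate.

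\begin{assumption}[Lipschitz model]\label{as:lip}
For all $h,s,a,z,z'$, we have $|r_h(s,a,z)-r_h(s,a,z')|\le L_r\|z-z'\|_1$ and
$\TV\big(P_h(\cdot|s,a,z),P_h(\cdot|s,a,z')\big)\le L_P\|z-z'\|_1$.
\end{assumption}

The second makes the exact best-response iteration a contraction.

\begin{assumption}[Contraction]\label{as:con}
There are $d_1,d_2>0$ with $\kappa:=1-d_1d_2>0$ such that, for all flows and policy
profiles,
\[
D\big(\Gamma_1(\nu),\Gamma_1(\nu')\big)\le d_1\,d(\nu,\nu'),\qquad
d\big(\Gamma_2(\pi),\Gamma_2(\pi')\big)\le d_2\,D(\pi,\pi').
\]
\end{assumption}

The third relates the equilibrium state distribution to the states visited in other MDPs.
Let $\tilde\mu_h^\nu$ be the law of $s_h$ under $p^\nu$ in the MDP induced by $\nu$.

\begin{assumption}[Concentrability]\label{as:conc}
For every flow $\nu$, agent and stage $h$, the measure $\mu_h^*$ has a density with respect
to $\tilde\mu_h^\nu$ whose $L^2(\tilde\mu_h^\nu)$ norm is at most $C_\mu$.
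\end{assumption}

It also ensures that $D$ does not depend on which optimal policy is chosen as
$\Gamma_1(\nu)$. The last assumption describes the oracle.

\begin{assumption}[Oracle]\label{as:oracle}
For every profile $\pi$, the flow $\hat\Gamma_2(\pi)$ satisfies
$d(\hat\Gamma_2(\pi),\Gamma_2(\pi))\le\eps_\mu$. For every $\pi$, flow $\nu$, agent and
stage $h$,
\[
\sup_\sigma\ \E^{\sigma,\nu}\max_a
\big|\hat Q_h^{\pi,\nu}(s_h,a)-Q_h^{\pi,\nu}(s_h,a)\big|\le\eps_Q .
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:lip}--\ref{as:oracle} hold and let $\eta>0$. There is a constant
$C$, depending only on $\eta,\lambda,H,|\cA|,L_r,L_P,d_1,d_2$ and $C_\mu$, such that for all
$T\ge1$, $\alpha\in(0,1]$ and $\beta\in(0,1/2]$,
\[
\Err(\bar\pi,\bar\nu)\le\frac1T\sum_{t=1}^T\Err\big(\pi^{(t)},\nu^{(t)}\big)
\le C\Big(\frac1{\alpha T}+\sqrt{\alpha\log(1/\beta)+\beta+\eps_Q}+\eps_\mu\Big).
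\]
In particular, for $\alpha\asymp T^{-2/3}$ and $\beta\asymp T^{-1}$,
\[
D(\bar\pi,\pi^*)+d(\bar\nu,\mu^*)
=O\bigg(\frac{\sqrt{\log T}}{T^{1/3}}\bigg)+O\big(\eps_\mu+\sqrt{\eps_Q}\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. Theorem~\ref{thm:main} implies the theorem of
\citet{zhang2024}, whose last term is $O(\eps_\mu+\sqrt{\eps_Q+\eps_\mu})$. They write the
parameters as $\alpha_t=O(T^{-2/3})$ and $\beta_t=O(T^{-1})$. Their proof takes $\alpha_t$
constant and uses $1/(\alpha T)=O(T^{-1/3})$ and $\log(1/\beta_t)=O(\log T)$, which is the
reading adopted above. In both proofs the constant is exponential in $H$.

The new proof is shorter for three reasons. First, the update is linear in the log-policy,
so the triangle inequality for $\osc$ replaces the three-point inequality and the
approximate policy improvement argument. Second, the error at stage $h$ is driven only by
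errors at later stages. Geometric weights turn this into a contraction, which replaces the
original comparison of value gaps across stages. Third, our potential contains no value gap
and no state distribution of the moving optimal policy. The original five-term analysis of
the changing environment therefore reduces to two Lipschitz bounds. We also work with the
computed flow $\nu^{(t)}$ itself, without a second, error-free flow. This is why
$\sqrt{\eps_\mu}$ does not appear.

\section{Linear Convergence with Bounded Estimates}\label{sec:linear}
Suppose now that the estimates $\hat Q_h^{(t)}$ are uniformly bounded. The original proof
uses this when it bounds the effect of mixing. It can always be arranged, since clipping an
estimate to $[-B,B]$ does not increase its error. We can then apply concentrability to the
oracle error instead of the final policy error, and the recursions become linear.

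\begin{theorem}\label{thm:linear}
Let Assumptions~\ref{as:lip}--\ref{as:oracle} hold, let $\eta>0$, and suppose that
$|\hat Q_h^{(t)}|\le\hat B$ everywhere. There are $\alpha_0\in(0,1]$ and $C$, depending only
on $\hat B$ and the parameters listed in Theorem~\ref{thm:main}, such that for all
$\alpha\in(0,\alpha_0]$, $\beta\in[0,1/2]$ and $t\ge1$,
\[
\Err\big(\pi^{(t)},\nu^{(t)}\big)
\le C\Big((1-\kappa\alpha/2)^{t-1}+\beta+\sqrt{\eps_Q}+\eps_\mu\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:linear}. Averaging over $t$ gives
$\Err(\bar\pi,\bar\nu)=O\big(1/(\alpha T)+\beta+\sqrt{\eps_Q}+\eps_\mu\big)$. For
$\alpha\asymp T^{-2/3}$, this removes the logarithm from Theorem~\ref{thm:main} and allows
any $\beta=O(T^{-1})$, including zero. For $\alpha=\alpha_0$ and such $\beta$, the averaged
iterates converge at the rate $O(T^{-1})$, up to the oracle errors.

\section{Conclusion}\label{sec:conclusion}
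We derived the convergence of GMFG-PPO from two inequalities for a single potential, one
for the policy update and one for the population update. The same inequalities show that,
with bounded estimates, the population stepsize need not vanish as $T$ grows. We have not
tried to optimize the dependence on the horizon, and our proof does not decide whether it
can be made polynomial.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Throughout, $C$ denotes a constant with the dependence stated in the theorem, and its value
may change from line to line. For a fixed agent and a function $f\ge0$ on $\cS$, define
\[
\|f\|_{\nu,h}=\sup_\sigma\ \E^{\sigma,\nu}f(s_h),
\]
where $\sigma$ ranges over Markov policies. This functional is monotone, subadditive and
positively homogeneous, and $\|1\|_{\nu,h}=1$. For a profile $\pi$ with positive entries and
a flow $\nu$, define the error functions and the potential
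\[
\ell_h(s)=\osc\log\frac{\pi_h(\cdot\,|\,s)}{p_h^\nu(\cdot\,|\,s)},\qquad
\Phi(\pi,\nu)=\sup_{x\in[0,1]}\ \sum_{h=1}^H3^h\,\|\ell_h\|_{\nu,h}.
\]
The proof has four steps:
\begin{itemize}
\item A policy update contracts $\Phi$.
\item A change of the flow increases $\Phi$ only slightly.
\item The policy therefore stays close to the current best response.
\item The flow therefore approaches the equilibrium.
\end{itemize}
The three lemmas used along the way are proved in Appendix~\ref{app:lemmas}.

\medskip\noindent\textbf{Step 1: Contract the potential with the flow held fixed.}

Fix $t$ and an agent. Write $\pi=\pi^{(t)}$, $\nu=\nu^{(t)}$, $p=p^\nu$ and
$\|\cdot\|_h=\|\cdot\|_{\nu,h}$. Let $\ell_h$ and $\ell_h^+$ be the error functions of $\pi$
and $\pi^{(t+1)}$, both measured against $p$. With the gap $g_h\ge0$ from~\eqref{eq:gap},
put
\[
w_h(s)=\max_a\big|\hat Q_h^{(t)}(s,a)-Q_h^{\pi,\nu}(s,a)\big|,\qquad
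u_h(s)=\max_aP_h^\nu g_{h+1}(s,a).
\]
Line~5 of the algorithm, together with~\eqref{eq:softmax} and~\eqref{eq:gap}, shows that, up
to a term that does not depend on the action,
\[
\log\frac{\hat\pi_h^{(t+1)}}{p_h}
=(1-\rho)\log\frac{\pi_h}{p_h}
+\frac\rho\lambda\big(\hat Q_h^{(t)}-Q_h^{\pi,\nu}\big)
-\frac\rho\lambda P_h^\nu g_{h+1}.
\]
We take oscillations, and then account for the mixing in Line~6 by
Lemma~\ref{lem:simplex}(b), which applies by~\eqref{eq:softmax}. At every state,
\begin{equation}\label{eq:pointwise}
\ell_h^+\le(1-\rho)\ell_h+\frac\rho\lambda(2w_h+u_h)+C\beta .
\end{equation}
Next, \eqref{eq:gap} and Lemma~\ref{lem:simplex}(a) give $g_h\le\lambda\ell_h+u_h$. Thus, for
$h<H$, Lemma~\ref{lem:backup} yields
\[
\|u_h\|_h\le\|g_{h+1}\|_{h+1}\le\lambda\|\ell_{h+1}\|_{h+1}+\|u_{h+1}\|_{h+1}.
\]
Since $u_H=0$, we get $\|u_h\|_h\le\lambda\sum_{m>h}\|\ell_m\|_m$.
Assumption~\ref{as:oracle} says exactly that $\|w_h\|_h\le\eps_Q$. Therefore
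\eqref{eq:pointwise} implies
\[
\|\ell_h^+\|_h\le(1-\rho)\|\ell_h\|_h+\rho\sum_{m>h}\|\ell_m\|_m+C(\eps_Q+\beta).
\]
Multiply by $3^h$, sum over $h$, and use $\sum_{h<m}3^h\le3^m/2$. Taking the supremum over
agents gives
\begin{equation}\label{eq:policy}
\Phi\big(\pi^{(t+1)},\nu^{(t)}\big)
\le\Big(1-\frac\rho2\Big)\Phi\big(\pi^{(t)},\nu^{(t)}\big)+C(\eps_Q+\beta).
\end{equation}

\medskip\noindent\textbf{Step 2: Change the flow with the policy held fixed.}

Let $\pi$ be a profile with $\osc\log\pi_h\le K$ everywhere. Let $\ell_h$ and $\ell_h'$ be
its error functions for two flows $\nu$ and $\nu'$. By~\eqref{eq:softmax},
\[
\ell_h\le K+\frac{2B}\lambda,\qquad
\ell_h'\le\ell_h+\frac2\lambda\big\|Q_h^{\nu'}-Q_h^\nu\big\|_\infty .
\]
The two parts of Lemma~\ref{lem:perturb} now give
$\|\ell_h'\|_{\nu',h}\le\|\ell_h\|_{\nu,h}+C(1+K)\,d(\nu,\nu')$. Hence
\begin{equation}\label{eq:flow}
\Phi(\pi,\nu')\le\Phi(\pi,\nu)+C(1+K)\,d(\nu,\nu').
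\end{equation}

\medskip\noindent\textbf{Step 3: Bound the distance to the current best response.}

Put
\[
X_t=\Phi\big(\pi^{(t)},\nu^{(t)}\big),\qquad
G_t=D\big(\pi^{(t)},\Gamma_1(\nu^{(t)})\big),\qquad
\delta=\sqrt{\alpha\log(1/\beta)+\beta+\eps_Q}.
\]
Line~6 allows $K=\log(|\cA|/\beta)$ in~\eqref{eq:flow}, and $1+K\le C\log(1/\beta)$ because
$\beta\le1/2$. Line~4 gives $d(\nu^{(t+1)},\nu^{(t)})\le2H\alpha$. Combining
\eqref{eq:policy} and~\eqref{eq:flow}, we obtain $X_{t+1}\le(1-\rho/2)X_t+C\delta^2$. Since
$\pi^{(1)}$ is uniform, $X_1\le C$ by~\eqref{eq:softmax}. Therefore
\[
X_t\le C\big((1-\rho/2)^{t-1}+\delta^2\big).
\]
For $\pi=\pi^{(t)}$ and $\nu=\nu^{(t)}$, Lemma~\ref{lem:simplex}(a) gives
$\|\pi_h-p_h^\nu\|_1\le2\sqrt{\ell_h}$. By Assumption~\ref{as:conc} and the Cauchy--Schwarz
inequality,
\[
\E_{\mu_h^*}\|\pi_h-p_h^\nu\|_1
\le2C_\mu\big(\E_{\tilde\mu_h^\nu}\,\ell_h\big)^{1/2}
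\le2C_\mu\|\ell_h\|_{\nu,h}^{1/2}\le2C_\mu\sqrt{X_t}.
\]
Thus $G_t\le2HC_\mu\sqrt{X_t}$, and summing a geometric series gives
\begin{equation}\label{eq:track}
\frac1T\sum_{t=1}^TG_t\le C\Big(\frac1T+\delta\Big).
\end{equation}

\medskip\noindent\textbf{Step 4: Bound the distance to the equilibrium.}

Put $Y_t=d(\nu^{(t)},\mu^*)$. Recall that $D(\pi^*,\Gamma_1(\mu^*))=0$ and
$\mu^*=\Gamma_2(\pi^*)$. Assumptions~\ref{as:con} and~\ref{as:oracle} give
\begin{equation}\label{eq:triangle}
D\big(\pi^{(t)},\pi^*\big)\le G_t+d_1Y_t,\qquad
d\big(\hat\mu^{(t)},\mu^*\big)\le\eps_\mu+d_2G_t+d_1d_2Y_t .
\end{equation}
By Line~4 and the convexity of $d$,
\begin{equation}\label{eq:outer}
Y_{t+1}\le(1-\kappa\alpha)Y_t+\alpha(\eps_\mu+d_2G_t).
\end{equation}
Summing over $t$ and using $Y_1\le2H$, we find
\[
\frac\kappa T\sum_{t=1}^TY_t\le\frac{2H}{\alpha T}+\eps_\mu+\frac{d_2}T\sum_{t=1}^TG_t .
\]
By~\eqref{eq:triangle}, $\Err(\pi^{(t)},\nu^{(t)})\le G_t+(1+d_1)Y_t$. Together
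with~\eqref{eq:track} and $\alpha\le1$, this proves the bound on the average error. The
bound on $\Err(\bar\pi,\bar\nu)$ follows by convexity. \qed

\medskip
Parameters $\alpha_t\le1$ and $\beta_t\le1/2$ that vary within constant factors of $\alpha$
and $\beta$ change only $C$. Steps~1--3 are unaffected, and summing~\eqref{eq:outer} gives
$\kappa\sum_t\alpha_tY_t\le2H+\sum_t\alpha_t(\eps_\mu+d_2G_t)$.

\section{Proof of Theorem~\ref{thm:linear}}\label{app:linear}
Constants may now depend on $\hat B$ as well. The proof has two steps:
\begin{itemize}
\item Repeat Steps~1 and~2 above with trajectories restarted from the equilibrium flow.
\item Solve the resulting pair of linear recursions.
\end{itemize}

\medskip\noindent\textbf{Step 1: Restart from the equilibrium flow.}

Define
\[
\|f\|^*_{\nu,h}=\max_{j\le h}\ \sup_\sigma\ \E^{\sigma,\nu}_{s_j\sim\mu_j^*}f(s_h),
\]
where the trajectory starts at stage $j$ with law $\mu_j^*$. Let $\Phi^*$ be the
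corresponding potential, and now put $X_t=\Phi^*(\pi^{(t)},\nu^{(t)})$. The new functional
is again monotone, subadditive, positively homogeneous and normalized.
Lemmas~\ref{lem:backup} and~\ref{lem:perturb} hold for each starting stage, and hence for
the maximum over $j$. Apart from the bound on $w_h$, nothing else about the functional was
used to prove~\eqref{eq:policy} and~\eqref{eq:flow}.

To bound $w_h$, fix $j\le h$ and $\sigma$, and let $\nu=\nu^{(t)}$. Let $\sigma'$ follow
$p^\nu$ before stage $j$ and $\sigma$ from stage $j$ on. The law of $(s_j,\dots,s_h)$ in the
restarted process has density $(d\mu_j^*/d\tilde\mu_j^\nu)(s_j)$ with respect to its law
under $\E^{\sigma',\nu}$. The Cauchy--Schwarz inequality, the bound $w_h\le B+\hat B$, and
Assumptions~\ref{as:conc} and~\ref{as:oracle} give
\[
\E^{\sigma,\nu}_{s_j\sim\mu_j^*}w_h(s_h)
\le C_\mu\big(\E^{\sigma',\nu}w_h(s_h)^2\big)^{1/2}
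\le C_\mu\sqrt{(B+\hat B)\,\eps_Q}.
\]
So \eqref{eq:policy} holds for $\Phi^*$, with $\sqrt{\eps_Q}$ in place of $\eps_Q$.

We also have $\osc\log\pi_h^{(t)}\le2\hat B/\lambda$ for all $t$. Indeed, this holds for
$t=1$, Line~5 preserves it, and adding a nonnegative constant to a positive vector does not
increase the ratio of its largest entry to its smallest. Thus \eqref{eq:flow} holds for
$\Phi^*$ with $K=2\hat B/\lambda$, and
\begin{equation}\label{eq:star}
X_{t+1}\le(1-\rho/2)X_t+C\big(\sqrt{\eps_Q}+\beta\big)
+C\alpha\,d\big(\hat\mu^{(t)},\nu^{(t)}\big).
\end{equation}
Finally, Lemma~\ref{lem:simplex}(a) and the choice $j=h$ give
$\E_{\mu_h^*}\|\pi_h^{(t)}-p_h^\nu\|_1\le2\|\ell_h\|^*_{\nu,h}$. Hence $G_t\le X_t$.

\medskip\noindent\textbf{Step 2: Solve the linear recursions.}

Put $\eps=\beta+\sqrt{\eps_Q}+\eps_\mu$. By~\eqref{eq:triangle},
$d(\hat\mu^{(t)},\nu^{(t)})\le\eps_\mu+d_2X_t+2Y_t$. So \eqref{eq:star}
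and~\eqref{eq:outer} give, for some constant $C_1>0$,
\[
X_{t+1}\le(1-\rho/2)X_t+C_1\alpha(X_t+Y_t)+C_1\eps,\qquad
Y_{t+1}\le(1-\kappa\alpha)Y_t+\alpha(d_2X_t+\eps).
\]
Set
\[
M=\frac{2d_2}\kappa,\qquad Z_t=\max\{MX_t,Y_t\},\qquad
\alpha_0=\min\Big\{\frac\rho2,\frac\rho{4C_1(1+M)}\Big\},\qquad
F=\max\Big\{\frac2\kappa,\frac{4C_1M}\rho\Big\}\,\eps .
\]
For $\alpha\le\alpha_0$, the two recursions imply
\[
MX_{t+1}-F\le(1-\rho/4)(Z_t-F),\qquad Y_{t+1}-F\le(1-\kappa\alpha/2)(Z_t-F).
\]
Since $\kappa\alpha/2\le\rho/4$, the positive part of $Z_t-F$ shrinks by the factor
$1-\kappa\alpha/2$ at every iteration. Therefore $Z_t\le F+(1-\kappa\alpha/2)^{t-1}Z_1$. The
theorem follows because $Z_1\le C$ and
$\Err(\pi^{(t)},\nu^{(t)})\le X_t+(1+d_1)Y_t\le CZ_t$. \qed

\section{Supporting Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:simplex}
Let $q$ and $p$ be positive probability vectors on $\cA$, and let $\ell=\osc\log(q/p)$.
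\begin{enumerate}
\item[(a)] We have $\KL(q\|p)\le\ell$ and $\|q-p\|_1\le2\min\{1,\ell\}\le2\sqrt\ell$.
\item[(b)] If $\osc\log p\le b$, $\beta\in[0,1/2]$ and $q'=(1-\beta)q+\beta/|\cA|$, then
$\osc\log(q'/p)\le\ell+2e^b\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m_-$ and $m_+$ be the smallest and largest entries of $q/p$. Then $m_-\le1\le m_+$ and
$m_+/m_-=e^\ell$, so $e^{-\ell}\le q/p\le e^\ell$. The upper bound gives $\KL(q\|p)\le\ell$.
The lower bound gives $\|q-p\|_1=2\sum_a(p(a)-q(a))_+\le2(1-e^{-\ell})$. This proves (a).

For (b), note that $p\ge e^{-b}/|\cA|$ and $(1-\beta)m_+\ge1/2$. Hence
\[
(1-\beta)m_-\le q'/p\le(1-\beta)m_++e^b\beta\le(1-\beta)m_+\,(1+2e^b\beta),
\]
and it remains to take logarithms.
\end{proof}

The next two lemmas concern a fixed agent. They remain valid, with the same proofs, if the
trajectories in the definition of $\|\cdot\|_{\nu,h}$ start at any fixed stage $j\le h$ from
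any fixed law.

\begin{lemma}\label{lem:backup}
For $h<H$ and bounded $f\ge0$, we have
$\big\|\max_aP_h^\nu f(\cdot,a)\big\|_{\nu,h}\le\|f\|_{\nu,h+1}$.
\end{lemma}
\begin{proof}
Given $\sigma$, let $\sigma'$ agree with $\sigma$ before stage $h$ and, at stage $h$, choose
the first action that maximizes $P_h^\nu f(s,\cdot)$. This rule is measurable because $\cA$
is finite. Then
$\E^{\sigma,\nu}\max_aP_h^\nu f(s_h,a)=\E^{\sigma',\nu}f(s_{h+1})\le\|f\|_{\nu,h+1}$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Under Assumption~\ref{as:lip}, for all flows $\nu,\nu'$, stages $h$ and bounded $f\ge0$,
\begin{enumerate}
\item[(a)] $\|f\|_{\nu',h}\le\|f\|_{\nu,h}+L_P\,d(\nu,\nu')\sup f$;
\item[(b)] $\|Q_h^\nu-Q_h^{\nu'}\|_\infty\le(L_r+2BL_P)\,d(\nu,\nu')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta_h=\int_0^1\|\nu_h^y-\nu_h'^{\,y}\|_1\,dy$, so that $\sum_h\Delta_h=d(\nu,\nu')$.
Since $0\le W_h\le1$, the two aggregates at stage $h$ differ by at most $\Delta_h$. Hence the
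rewards differ by at most $L_r\Delta_h$, and the kernels differ by at most $L_P\Delta_h$ in
$\TV$.

For (a), run the same policy from the same starting law in both MDPs. The transition at
stage $k$ increases the $\TV$ distance between the two state laws by at most $L_P\Delta_k$.
The two expectations of $f(s_h)$ therefore differ by at most $L_P\,d(\nu,\nu')\sup f$. Now
take the supremum over policies.

For (b), the map $v\mapsto\lambda\log\sum_a\exp(v(a)/\lambda)$ is monotone and commutes with
adding constants, so it is $1$-Lipschitz in the supremum norm. Since $|V_{h+1}^\nu|\le B$,
\[
\|Q_h^\nu-Q_h^{\nu'}\|_\infty
\le(L_r+2BL_P)\Delta_h+\|Q_{h+1}^\nu-Q_{h+1}^{\nu'}\|_\infty ,
\]
where the last term is absent for $h=H$. Summing these inequalities proves (b).
\end{proof}

\end{document}
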